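# Poles of simple modules over Yangians and shifted Yangians, with their orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gautam and Wendlandt located the poles of the Drinfeld currents on finite-dimensional simple Yangian modules. We locate them on every simple module in category 𝒪 of every shifted Yangian of finite type, and we determine their orders. Both are read off from one Kirillov–Reshetikhin module. In types A and B the order is an explicit piecewise linear function of the highest weight. The main tool is a reciprocity law for Baxter operators. We also describe the denominator of the R-matrix of any two finite-dimensional simple modules, and prove the denominator conjecture of Gautam and Wendlandt.

## 1. Introduction

### 1.1 Notation

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(a_{ij})_{i,j\in I}$ and minimal symmetrizers $d_i$. Put $B_{ij}=d_ia_{ij}$, $r=\max d_i$ and $2\kappa=rh^\vee$. Let $\sum_s\tilde c_{ij}(s)t^s$ be the $(i,j)$ entry of $([a_{ij}]_{t^{d_i}})^{-1}$. We rescale the spectral parameter so that $\hbar=2$, and write $\mathbb N=\mathbb Z_{\ge0}$.

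Let $\mathcal R$ be the group of $I$-tuples of ratios of monic polynomials. The simple modules in the categories 𝒪 of the shifted Yangians of $\mathfrak g$ are the highest weight modules $L(\Psi)$, $\Psi\in\mathcal R$ [HZ, §3]. They have finite-dimensional weight spaces, on which the currents $\xi_i(u)$, $x_i^\pm(u)$ are rational.

The finite-dimensional simple modules of the ordinary Yangian $Y$ are those with $\Psi$ *dominant*, meaning $\Psi_i(z)=P_i(z+2d_i)/P_i(z)$ for monic polynomials $P_i$. For $p-q\in2d_i\mathbb N$, let $\Omega_i(q,p)$ have $i$-th component $(z-q)/(z-p)$ and all other components $1$. The modules $W_i(q,p)=L(\Omega_i(q,p))$ are the Kirillov–Reshetikhin (KR) modules. The fundamental modules are $L_{\varpi_i}=W_i(-2d_i,0)$. A module is *real* if all its tensor powers are simple.

Put
$$\zeta_{ij}(z)=\frac{z-B_{ij}}{z+B_{ij}},\qquad A_{j,c}^{-1}=(\zeta_{ij}(z-c))_{i\in I}\in\mathcal R .$$
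Each $\ell$-weight of $V=L(\Psi)$ is uniquely of the form $\Psi\prod A_{j,c}^{-m_{j,c}}$ with $m_{j,c}\in\mathbb N$. Let $\mathcal M(V)$ be the set of arrays $m$ that occur. These are the monomials of the normalized $q$-character of $V$.

For a rational function $\phi$, let $\operatorname{po}_b\phi$ be the order of its pole at $b$, counted negatively for a zero. For an operator-valued function, take the supremum over matrix coefficients. For $\Phi\in\mathcal R$ put
$$\langle m,\Phi\rangle_b=\sum_{j,c}m_{j,c}\operatorname{po}_{b-c}\Phi_j .$$

Each $L(\Psi)$ carries commuting polynomial Baxter operators $T_j(u)$ [FH, GW, HZ], recalled in §2. If $\Phi_j(z)=\prod_c(z-c)^{n_{j,c}}$, put $D_\Phi(u)=\prod_{j,c}T_j(u-c)^{n_{j,c}}$, and define
$$o_b(\Psi,\Phi)=\operatorname{po}_b\big(D_\Phi(u)|_{L(\Psi)}\big),\qquad e_b(\Psi,\Phi)=\sup_{m\in\mathcal M(L(\Psi))}\langle m,\Phi\rangle_b .$$
The second number is the largest pole order of an eigenvalue of $D_\Phi$, so $0\le e_b\le o_b$.

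### 1.2 Previous results

Let $V$ be a finite-dimensional simple $Y$-module. The main theorem of Gautam and Wendlandt [GW, Theorems 4.4 and 5.2] says that the eigenvalue of $T_i(u)$ on the lowest weight vector is
$$Q_{i,V}(u)=\prod_{j\in I}\ \prod_{s=d_i}^{2\kappa-d_i}P_j(u-s+d_j)^{\tilde c_{ij}(s)},\tag{1.1}$$
and that the poles of $\xi_i(u)$, $x_i^\pm(u)$ are the roots of $Q_{i,V}$. Friesen, Weekes and Wendlandt [FWW] factored $Q_{i,V}$ using the braid group. These results do not give the orders of the poles, and they depend on the lowest weight vector.

For R-matrices, the strongest result I know is due to Cao, Fujita and Murakami [CFM]. For finite-dimensional simple modules over quantum affine algebras, they bound the pole order of the normalized R-matrix below by a tropical evaluation of a $q$-character. They prove equality when one of the modules is reachable, that is, a cluster monomial. Reachable modules are real.

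### 1.3 New results

**Theorem A.** Let $\Psi\in\mathcal R$ be arbitrary, $V=L(\Psi)$, $i\in I$ and $b\in\mathbb C$. Choose $K\ge1$ such that $\operatorname{Re}(b+2Kd_i-a)\ge2\kappa$ for every pole $a$ of every $\Psi_j$. Put $W=W_i(-2Kd_i,0)$ and
$$\nu=\max_{m\in\mathcal M(W)}\langle m,\Psi\rangle_b,\qquad \nu'=\max_{m\in\mathcal M(W),\ m_{i,0}\le1}\langle m,\Psi\rangle_b .$$

1. On $V$, the currents $\xi_i(u)$, $x_i^+(u)$, $x_i^-(u)$ have poles of the same finite order $N\ge0$ at $b$, where $N=0$ means that they are regular. Moreover $N>0$ if and only if $\nu>0$.
2. $\nu$ is the highest power of $A_{i,b}^{-1}$ in the normalized $q$-character of $V$.
3. $N=\max\{0,\ \operatorname{po}_b(T_i'(0)D_\Psi(u)|_W)\}$, where $T_i'$ is the derivative of $T_i$.
4. $\nu'\le N\le\nu$. If the $\ell$-weight spaces of $W$ are one-dimensional, then $N=\nu'$. This holds at every node of $\mathfrak{sl}_n$ and $\mathfrak{so}_{2n+1}$.

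The set $\mathcal M(W)$ is computed from the Cartan matrix by the Frenkel–Mukhin algorithm [FM, Na, H1]. For dominant $\Psi$, part 2 shows that $\nu$ is the multiplicity of $b$ in $Q_{i,V}$. In that case part 1 specializes to the pole formula of [GW].

**Corollary.** For $\mathfrak g=\mathfrak{sl}_n$,
$$N=\max_\pi\sum_{(x,y,w)\in\pi}\operatorname{po}_{\,b-x-y+2w}\Psi_{i-x+y}.$$
Here $\pi$ runs over the finite order ideals of $\{0,\dots,i-1\}\times\{0,\dots,n-i-1\}\times\mathbb N$ that do not contain $(1,1,1)$. Dropping the last condition gives $\nu$.

For example, take $\mathfrak{sl}_4$ with $P_2=z(z-2)$ and $P_1=P_3=1$. At $i=2$, $b=2$ we get $\nu=2$ and $N=1$. So the multiplicities in (1.1) are not the orders of the poles in general.

**Theorem B (reciprocity).** For all $\Psi,\Phi\in\mathcal R$ and $b\in\mathbb C$, we have $o_b(\Psi,\Phi)=o_b(\Phi,\Psi)$.

Put $\Psi_i^\dagger(z)=\Psi_i(-z)^{-1}$. This is an involution on dominant weights. Let $d_{E,V}(u)$ be the denominator of the normalized R-matrix $E\otimes V(u)\to V(u)\otimes E$.

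**Theorem C.** Let $E=L(\Omega)$ and $V=L(\Psi)$ be any finite-dimensional simple $Y$-modules.

1. The multiplicity of $b$ as a root of $d_{E,V}$ is $o_b(\Omega,\Psi^\dagger)$. In particular $d_{E,V}(u)$ divides $\prod_i\prod_aQ_{i,E}(u+a-2d_i)$, where $a$ runs over the roots, with multiplicity, of the $i$-th Drinfeld polynomial of $V$.
2. This multiplicity equals $e_b(\Omega,\Psi^\dagger)$ if $V$ is real, and $e_b(\Psi^\dagger,\Omega)$ if $E$ is real. In either case it vanishes if and only if $E\otimes V(b)$ is a highest weight module.

Part 1 is exact for all pairs, and part 2 needs no reachability. For fundamental $V$, the divisibility was proposed in [GW, Remark 7.7].

Write $Q_{ij}=Q_{i,L_{\varpi_j}}$ and $d_{ij}=d_{L_{\varpi_i},L_{\varpi_j}}$.

**Theorem D.**

1. For all $i,j$, we have $d_{W_i(-2r,0),L_{\varpi_j}}(u+2d_j)=Q_{ij}(u)$.
2. If $d_i=r$, or if $i=j$ is the short node of $\mathfrak{so}_{2n+1}$, then $d_{ij}(u+2d_j)=d_{ji}(u+2d_i)=Q_{ij}(u)$.
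3. If $d_i=r$, then the denominator of each of $\xi_i(u)$, $x_i^\pm(u)$ on $L_{\varpi_j}$ is exactly $Q_{ij}(u)$.

Parts 1 and 2 prove [GW, Conjecture 7.9]. (The classical series excluded there is $\mathfrak{sp}_{2n}$; see the footnote to that conjecture.) Their quantum affine analogues are known [Fu, FO, CFM].

Two questions remain open. When $W$ has $\ell$-weight multiplicities, Theorem A(3) is a finite computation with operators on $W$, and I do not reduce it to monomials. I also do not decide whether $o_b=e_b$ for all pairs.

## 2. Baxter operators

Let $\operatorname{Res}$ denote the coefficient of $z^{-1}$ in the expansion at infinity. For a polynomial $f$, put $x_i^\pm[f]=\operatorname{Res}f(z)x_i^\pm(z)$. After rescaling the $x_i^-$ by constants, the defining relations give
$$[x_i^+[g],x_j^-[f]]=\delta_{ij}\operatorname{Res}(fg\,\xi_i),\qquad \xi_i(u)\,x_j^-[f]=x_j^-[\zeta_{ij}(u-z)f]\,\xi_i(u).\tag{2.1}$$
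Functions of $u-z$ are expanded in powers of $u^{-1}$.

Let $V=L(\Psi)$ have highest vector $v$, with dual weight functional $v^*$. Let $V_n$ be the sum of the weight spaces of depth $n$. For $\mathbf i,\mathbf j\in I^n$, $f=\prod f_k(z_k)$ and $g=\prod g_k(z_k)$, put
$$|\mathbf i,f\rangle=x^-_{i_n}[f_n]\cdots x^-_{i_1}[f_1]\,v,\qquad\langle\mathbf j,g|=v^*x^+_{j_1}[g_1]\cdots x^+_{j_n}[g_n],$$
and extend linearly in $f$ and $g$. These vectors span $V_n$. Since $V$ is simple, these covectors span $V_n^*$.

The next formula is a form of the standard shuffle algebra pairing; compare [HN].

**Lemma 2.1.** We have
$$\langle\mathbf j,g|\mathbf i,f\rangle=\sum_\sigma\oint\prod_kf_k(z_k)\,g_{\sigma(k)}(z_k)\,\Psi_{i_k}(z_k)\prod_{l<k,\ \sigma(l)<\sigma(k)}\zeta_{i_ki_l}(z_k-z_l).\tag{2.2}$$
The sum is over the $\sigma\in S_n$ with $j_{\sigma(k)}=i_k$ for all $k$. The measure is $\prod dz_k/(2\pi\sqrt{-1})$, and the contours are $|z_k|=R_k$ with $0\ll R_1\ll\dots\ll R_n$.

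*Proof.* Move $x^+_{j_n}[g_n]$ to the right. By (2.1), its commutator with $x^-_{i_k}[f_k]$, where $i_k=j_n$, contributes the residue in $z_k$ of
$$f_k(z_k)\,g_n(z_k)\,\Psi_{i_k}(z_k)\prod_{l<k}\zeta_{i_ki_l}(z_k-z_l).$$
This is the $z_k$-integral in the terms of (2.2) with $\sigma(k)=n$. It is a polynomial in the other variables, so induction on $n$ applies. ∎

By (2.2), multiplying $f$ by $\prod_{k:i_k=i}(u-z_k)$ has the same effect as multiplying $g$ by $\prod_{k:j_k=i}(u-z_k)$. Hence
$$T_i(u)|\mathbf i,f\rangle=\Big|\mathbf i,\ f\prod_{k:i_k=i}(u-z_k)\Big\rangle$$
is well defined. It is a monic polynomial on each weight space, and
$$T_i(u)\,x_j^-[f]=x_j^-[(u-z)^{\delta_{ij}}f]\,T_i(u),\qquad x_j^+[f]\,T_i(u)=T_i(u)\,x_j^+[(u-z)^{\delta_{ij}}f].\tag{2.3}$$
So $T_i$ is the normalized transfer operator of [GW, §4.7]. The operator $D_\Phi(u)$ multiplies $f$ by $\prod_k\Phi_{i_k}(u-z_k)$. From (2.1) and (2.3) we get
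$$\begin{gathered}x_i^-(u)=T_i(u)^{-1}x_i^-[1]\,T_i(u),\qquad x_i^+(u)=T_i(u)\,x_i^+[1]\,T_i(u)^{-1},\\ \xi_i(u)=\Psi_i(u)\,D_{A_{i,0}^{-1}}(u).\end{gathered}\tag{2.4}$$

**Local decomposition.** The vector $|\mathbf i,f\rangle$ vanishes if some $f_k$ is divisible by the denominator of $x^-_{i_k}(u)$ on $V_{k-1}$. By the Chinese remainder theorem, $V_n$ is therefore spanned by images of local rings
$$\mathbb C[z_1,\dots,z_n]\big/\big((z_k-c_k)^{\epsilon_k}\big)_{k},\qquad1\le\epsilon_k\le\operatorname{po}_{c_k}x^-_{i_k}(u).\tag{2.5}$$
Such an image lies in the $\ell$-weight space $V[m]$ with $m_{j,c}=\#\{k:(i_k,c_k)=(j,c)\}$. Thus $T_j(u)$ has the single eigenvalue $\prod_c(u-c)^{m_{j,c}}$ on $V[m]$. The eigenvalue of $D_\Phi(u)$ there has pole order $\langle m,\Phi\rangle_b$ at $b$.

If $\Psi$ is dominant, the $x_j^+[f]$ generate $V$ from its lowest weight vector. The second relation in (2.3) then shows that
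$$Q_{i,V}(u)\,T_i(u)^{-1}\ \text{ is a polynomial.}\tag{2.6}$$
In particular, every eigenvalue of $T_i(u)$ divides $Q_{i,V}(u)$.

## 3. Proof of Theorem B

We show that each matrix coefficient of $D_\Phi$ on $L(\Psi)$ is a $\mathbb C[u]$-linear combination of matrix coefficients of $D_\Psi$ on $L(\Phi)$. This gives one inequality, and the other follows by symmetry.

For $|u|\gg R_n$, the coefficient $\langle\mathbf j,g|D_\Phi(u)|\mathbf i,f\rangle$ is (2.2) with the extra factor $\prod_k\Phi_{i_k}(u-z_k)$. Choose further radii
$$0\ll\rho_n\ll\dots\ll\rho_1\ll|u|\ll R'_1\ll\dots\ll R'_n.$$
For $k=n,n-1,\dots,1$ in turn, substitute
$$\oint_{|z_k|=R_k}=\oint_{|z_k|=R'_k}-\oint_{|z_k-u|=\rho_k}.$$
This is valid because the integrand has no pole in the region bounded by the three circles:

- The poles of $\Psi_{i_k}$, and the points $z_l\pm B_{i_ki_l}$ for $l<k$, lie inside $|z|=R_k$.
- The poles of $\Phi_{i_k}(u-z)$ lie inside $|z-u|=\rho_k$.
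- For $l>k$, the points $z_l\pm B_{i_ki_l}$ lie inside $|z-u|=\rho_k$ or outside $|z|=R'_k$.

We obtain a signed sum over $\sigma$ and over the set $S$ of variables that circle $u$. Call the other variables *outer*. Fix $S$, the set $S'=\sigma(S)$, and the restriction of $\sigma$ to the outer indices. Consider the remaining sum over bijections $\sigma:S\to S'$.

Since $\zeta_{ij}(-z)=\zeta_{ij}(z)^{-1}$, the factor joining $l\in S$ to an outer index $k$ equals
$$\zeta_{i_ki_l}(z_k-z_l)^{[l<k]-[\sigma(k)<\sigma(l)]},$$
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. So the product of all these factors is $\prod_{l\in S}F_l(z_l)\,G_{\sigma(l)}(z_l)$, with
$$F_l(z)=\prod_{k\notin S,\ k>l}\zeta_{i_ki_l}(z_k-z),\qquad G_{l'}(z)=\prod_{k\notin S,\ \sigma(k)<l'}\zeta_{i_kj_{l'}}(z_k-z)^{-1}.$$
The functions $F_l$ and $G_{l'}$ do not depend on $\sigma|_S$. Expand them in inverse powers of the outer variables. The coefficients are polynomials in $z$, which we absorb into $f_l$ and $g_{l'}$.

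Now integrate each term over the outer variables. The result is an iterated residue at infinity, hence a polynomial in $u$. It vanishes for terms of sufficiently negative total degree in the outer variables. We are left with a finite $\mathbb C[u]$-linear combination of expressions
$$\sum_{\sigma:S\to S'}\oint_{|z_k-u|=\rho_k}\ \prod_{k\in S}\tilde f_k(z_k)\,\tilde g_{\sigma(k)}(z_k)\,\Psi_{i_k}(z_k)\,\Phi_{i_k}(u-z_k)\prod_{\substack{l<k\text{ in }S\\\sigma(l)<\sigma(k)}}\zeta_{i_ki_l}(z_k-z_l),$$
where the $\tilde f_k$ and $\tilde g_k$ are polynomials.

Put $w_k=u-z_k$, so that $z_k-z_l=w_l-w_k$, and reverse the orders of $S$ and $S'$. The radii $|w_k|=\rho_k$ are now increasing. Up to sign, the expression is (2.2) for $L(\Phi)$ with the extra factor $\prod\Psi_{i_k}(u-w_k)$. Its test polynomials $\tilde f_k(u-w)$ and $\tilde g_k(u-w)$ have coefficients in $\mathbb C[u]$. This proves the claim. ∎

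## 4. R-matrices and the proof of Theorem C

In §§4–5 all modules are finite-dimensional $Y$-modules. They form a rigid monoidal category. We use two standard facts.

First, modulo terms whose first tensor factor has strictly negative weight,
$$\Delta x_i^+(z)\equiv x_i^+(z)\otimes1+\xi_i(z)\otimes x_i^+(z).\tag{4.1}$$
See [GW, §2.9] or [HZ, §2].

Second, Drinfeld's universal R-matrix gives formal intertwiners $E\otimes V(u)\to V(u)\otimes E$. They are natural in $E$ and $V$ and satisfy the cabling identities. For simple $E$ and $V$, the scalar multiple $R_{E,V}(u)$ that preserves the product of highest vectors is rational [GTLW, §7].

For tensor products of simple modules we put
$$R_{E\otimes E',V}=(R_{E,V}\otimes1)(1\otimes R_{E',V}),$$
and similarly in the second argument. This is again a scalar multiple of the universal R-matrix, and it agrees with the previous definition when $E\otimes E'$ is simple. The leading Laurent coefficient of $R_{E,V}$ at $b$ is a nonzero homomorphism $E\otimes V(b)\to V(b)\otimes E$.

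By rigidity, if $S\subset X\otimes X'$ is a submodule, then its first tensor components span a submodule of $X$, and its second components span a submodule of $X'$. Our uses of this fact follow [KKKO].

**Lemma 4.1.** Let $V$ be simple and let $\phi:E\otimes V\to V\otimes F$ be a nonzero homomorphism.

(a) If $\phi':E'\otimes V\to V\otimes F'$ is another nonzero homomorphism, then $(\phi\otimes1)(1\otimes\phi')\ne0$. The mirror statement, with all tensor products reversed, also holds.

(b) The *top block* $(v^*\otimes1)\,\phi(\,\cdot\otimes v):E\to F$ is nonzero.

*Proof.* (a) The first components of $\operatorname{im}\phi'$ span $V$. If the composite vanished, $\phi$ would therefore vanish on $E\otimes V$. The mirror case is the same.

(b) By rigidity, $\{w\in V:\phi(E\otimes w)=0\}$ is a submodule of $V$. It is proper, hence zero. So $U=\phi(E\otimes v)\neq0$. By (4.1), $E\otimes v$ is stable under all $x_i^+[f]$, and hence so is $U$.

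Let $U_n$ be the projection of $U$ to $V_n\otimes F$, and take $n$ minimal with $U_n\ne0$. The only term of $\Delta x_i^+[f]$ that decreases the depth of the first factor is $x_i^+[f]\otimes1$. Hence $(x_i^+[f]\otimes1)U_n\subset U_{n-1}=0$. Since $V$ is simple, $n=0$. ∎

The next computation has antecedents in [FM, Lemma 2.6], [GW, §7.7] and [HZ, §7].

**Lemma 4.2.** If $E$ and $V=L(\Psi)$ are simple, the top block $H$ of $R_{E,V}(u)$ is $D_{\Psi^\dagger}(u)|_E$.

*Proof.* Fix a generic $u\in\mathbb C$, and let $P_i$ be the Drinfeld polynomials of $V$. By (2.1), $v^*x_i^+[P_i(z-u)f]=0$ on $V(u)$. Hence (4.1) and the intertwining property give
$$H\,x_i^+[P_i(z-u)f]=x_i^+[P_i(z-u+2d_i)f]\,H.$$
By (2.3), the same relation holds for
$$D=D_{\Psi^\dagger}(u)=\prod_i\ \prod_{a:\,P_i(a)=0}T_i(u+a)\,T_i(u+a-2d_i)^{-1}.\tag{4.2}$$
For generic $u$, the polynomial $P_i(z-u)$ is coprime to the denominator of $x_i^+(z)$ on $E$. So $D^{-1}H$ commutes with every $x_i^+[f]$. It also preserves weights and fixes the highest vector. It therefore fixes every covector $\langle\mathbf j,g|$ of $E$, so it is the identity. ∎

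**Proof of Theorem C.** Apply Lemma 4.1(b) to the leading coefficient of $R_{E,V}$ at $b$. It shows that $R_{E,V}$ and its top block have the same pole order. Part 1 now follows from Lemma 4.2, (4.2) and (2.6).

Write $o$ for this pole order. Suppose $V$ is real. Then part 1 and Lemma 4.1(a) give, for all $s\ge1$,
$$\operatorname{po}_b\big(D_{\Psi^\dagger}^{\,s}|_E\big)=\operatorname{po}_bR_{E,V^{\otimes s}}=s\,o.$$
So the leading coefficient of $D_{\Psi^\dagger}$ at $b$ is not nilpotent. Some eigenvalue therefore has a pole of order $o$, which says that $o=e_b(\Omega,\Psi^\dagger)$. (Passing to powers in this way is analogous to Fei's treatment of tropical $F$-polynomials [Fe].)

If $E$ is real, Theorem B gives $\operatorname{po}_b(D_\Omega^{\,s}|_{L(\Psi^\dagger)})=\operatorname{po}_bR_{E^{\otimes s},V}=s\,o$, and we conclude in the same way.

It remains to prove the cyclicity criterion, for which we follow [KKKO]. Let $\rho$ be the leading coefficient of $R_{E,V}$ at $b$. Let $S\subset E\otimes V(b)$ be generated by the product of highest vectors. If $o>0$, then $\rho(S)=0$, so $S$ is proper.

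Suppose $o=0$, so that $\rho(S)\ne0$, and suppose $V$ is real. By Schur's lemma the leading coefficient of $R_{V(b),V}$ at $b$ is a nonzero scalar. Naturality of $R_{E\otimes V(b),V}$ then gives
$$\rho(S)\otimes V(b)\subset V(b)\otimes S.$$
The second components of $\rho(S)$ span $E$, so $S=E\otimes V(b)$. The case where $E$ is real is the mirror image. ∎

## 5. Pole orders on KR modules

We first recall the T-system. Let $p>q$ with $p-q\in2d_i\mathbb N$, and put $C=\{q+2d_i,q+4d_i,\dots,p\}$. For each neighbour $l$ of $i$, put $\beta_l=-B_{il}=\max(d_i,d_l)$, and split $C$ into its nonempty congruence classes $C'$ modulo $2\beta_l$. Define
$$E_1=W_i(q,p+2d_i)\otimes W_i(q+2d_i,p),\qquad E_2=\bigotimes_{l\sim i}\ \bigotimes_{C'}W_l(\min C'-\beta_l,\ \max C'+\beta_l).$$

**(K1)** The modules $E_1$ and $E_2$ are simple, and they are the two composition factors of $W_i(q,p)\otimes W_i(q+2d_i,p+2d_i)$. The highest $\ell$-weight of $E_2$ is that of $E_1$ times $\prod_{c\in C}A_{i,c}^{-1}$. See [Na] and [H1, Theorems 3.4 and 6.1].

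**(K2)** KR modules are real [KKOP, §4]. A tensor product of simple modules is simple if its factors have pairwise simple tensor products [H2]. Hence $E_1$ and $E_2$ are real.

These results are proved for quantum loop algebras. They are statements about $q$-characters of simple modules, so they hold for $Y$ by the equivalence of [GTL], which preserves $q$-characters.

Define the *height* of $W_i(q,p)$ to be $p+d_i$. We have $\max C'\ge p-2\beta_l+2d_i$ and $\beta_l<d_i+d_l$. Therefore
$$\text{every factor of }E_2\text{ has height greater than }p+d_i.\tag{5.1}$$

**Proposition 5.1.** For all $\Phi\in\mathcal R$ and $b\in\mathbb C$, we have $o_b(\Omega_i(q,p),\Phi)=e_b(\Omega_i(q,p),\Phi)$.

For dominant $\Phi$, this corresponds through Theorem C to a Yangian version of a case of [CFM]. The proof below does not use cluster algebras.

*Proof.* After a shift we may assume $p,q\in\mathbb Z$.

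*Reduction to dominant $\Phi$.* For a large integer $M$, replace each factor $z-c$ of $\Phi_j$ by $(z-c)/(z-c-2Md_j)$, and each factor $(z-c)^{-1}$ by $(z-c+2Md_j)/(z-c)$. The new weight is dominant. On the finite-dimensional module $W_i(q,p)$, the new factors of $D_\Phi$ are regular and invertible at $b$. So neither side changes.

*Setup.* Fix $b$ and a dominant $\Phi$, and put $V=L(\Phi^\dagger)$. For a tensor product $E$ of simple modules, let $o(E)=\operatorname{po}_bR_{E,V}$. Let $e(E)$ be the largest pole order at $b$ of an eigenvalue of the top block $H_E$ of $R_{E,V}$. Then $o(E)\ge e(E)\ge0$. By Theorem C(1) and Lemma 4.2, we must prove that $o=e$ on KR modules.

Both functions are additive on tensor products. For $o$ this is Lemma 4.1(a). For $e$ it holds because $H_{E\otimes E'}$ equals $H_E\otimes H_{E'}$ plus terms that strictly lower the weight of the first factor.

*Induction.* We use descending induction on the height and, at fixed height, ascending induction on $p-q$. By Theorem B,
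$$o(W_i(q,p))=\operatorname{po}_b\big(T_i(u-q)\,T_i(u-p)^{-1}|_{L(\Phi)}\big).$$
Since $L(\Phi)$ is finite-dimensional, this is $0$ for all large $p$, uniformly in $q$. The case $p=q$ is trivial.

Let $p>q$ and $E=W_i(q,p)\otimes W_i(q+2d_i,p+2d_i)$. By (K1) there is an exact sequence
$$0\to E'\to E\to E''\to0,\qquad\{E',E''\}=\{E_1,E_2\}.$$
By induction and (5.1), $o=e$ on $E'$ and on $E''$. By naturality, $R_{E,V}$ induces $\lambda'R_{E',V}$ on the submodule and $\lambda''R_{E'',V}$ on the quotient, for some nonzero rational functions $\lambda',\lambda''$. Hence
$$e(E)=\max\{\operatorname{po}_b\lambda'+o(E'),\ \operatorname{po}_b\lambda''+o(E'')\}.$$

Suppose $o(E)>e(E)$. Then the leading coefficient of $R_{E,V}$ induces zero on both the submodule and the quotient. It therefore gives a nonzero homomorphism $E''\otimes V(b)\to V(b)\otimes E'$. By Lemma 4.1(a), for every $s\ge1$ there is a nonzero homomorphism
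$$(E'')^{\otimes s}\otimes V(b)\to V(b)\otimes(E')^{\otimes s}.$$
Both tensor powers are simple by (K2). By rigidity, $(E'')^{\otimes s}$ embeds in $V(b)\otimes(E')^{\otimes s}\otimes V(b)^\vee$, and $(E')^{\otimes s}$ is a quotient of ${}^\vee V(b)\otimes(E'')^{\otimes s}\otimes V(b)$.

So $s$ times the difference of the highest weights of $E'$ and $E''$ is bounded above and below in the dominance order, independently of $s$. But this difference is $\pm|C|\alpha_i\ne0$, a contradiction.

Thus $o(E)=e(E)$. Since $o-e$ is additive and nonnegative, it vanishes on $W_i(q,p)$. ∎

Combining Proposition 5.1 with Theorem B gives, for every $\Psi\in\mathcal R$,
$$\operatorname{po}_b\big(T_i(u-q)\,T_i(u-p)^{-1}|_{L(\Psi)}\big)=\max_{m\in\mathcal M(W_i(q,p))}\langle m,\Psi\rangle_b.\tag{5.2}$$

## 6. Proof of Theorem A

**Step 1: $\operatorname{po}_bT_i(u)^{-1}=\nu$ on $V$.** Put $b'=b+2Kd_i$. Take any $M\geq 1$ and $m\in\mathcal M(W_i(-2Md_i,0))$. If $m_{j,c}>0$, then (1.1) and (2.6) show that $c$ is an integer less than $2\kappa$. So $b'-c$ is not a pole of $\Psi_j$.

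By (5.2), $T_i(u+2Md_i)T_i(u)^{-1}$ is therefore regular at $b'$ for every $M$. On a given weight space, $T_i(b'+2Md_i)$ is invertible for large $M$. It follows that
$$T_i(b+2Kd_i)\text{ is invertible on }V.\tag{6.1}$$
Now apply (5.2) with $(q,p)=(-2Kd_i,0)$.

**Step 2: the three orders agree.** By (2.4) and Step 1, $\operatorname{po}_bx_i^\pm(u)\le\nu$. By (2.1), each of $[x_j^+[f],x_i^-(u)]$ and $[x_i^+(u),x_j^-[f]]$ differs from $\delta_{ij}f(u)\xi_i(u)$ by a polynomial. Let $N\geq0$ be the order of the pole of $\xi_i$ at $b$. Taking $f=1$ shows that both $x_i^\pm$ have poles of order at least $N$.

Suppose $x_i^+$ had a pole of larger order. Its leading coefficient would commute with every $x_j^-[f]$ and kill $v$, so it would be zero. For $x_i^-$, the leading coefficient would commute with every $x_j^+[f]$ and be killed by $v^*$, so it would also be zero. Hence all three orders equal $N$, and $N\le\nu$.

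**Step 3: parts 1 and 2.** Let $\mu=\sup_{m\in\mathcal M(V)}m_{i,b}$. Applying Step 1 to eigenvalues gives $\mu\le\nu$.

Let $\Omega$ be the highest weight of $W$. Since $L(\Omega^s)=W^{\otimes s}$ and $q$-characters are multiplicative, Theorem B gives
$$\operatorname{po}_b\big(T_i(u)^{-s}|_V\big)\ \ge\ o_b(\Psi,\Omega^s)=o_b(\Omega^s,\Psi)\ \ge\ s\nu.$$
On the other hand, consider a local ring (2.5) with nonzero image in $V$. At most $\mu$ of its indices have $(i_k,c_k)=(i,b)$. For each of them $\epsilon_k\le\nu$, so $(u-z_k)^{-s}$ has a pole of order at most $s+\nu$.

Thus $s\nu\le\mu(s+\nu)$ for all $s$, which gives $\mu=\nu$. Finally, if $\mu>0$ then $N>0$ by (2.5). Together with $N\le\nu$, this proves parts 1 and 2.

**Step 4: part 3.** We claim that for every $K\ge1$, whether or not it satisfies the bound in the theorem,
$$\operatorname{po}_b\big(T_i'(0)D_\Psi(u)|_W\big)=\operatorname{po}_b\big(\xi_i(u)\,T_i(u+2Kd_i)|_V\big).\tag{6.2}$$
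Part 3 then follows from (6.1).

Let $\Theta$ be $A_{i,0}^{-1}$ with its $i$-th component multiplied by $z+2Kd_i$. By (2.4), the operator on the right of (6.2) is $\Psi_i(u)D_\Theta(u)$.

Let $w$ be the highest vector of $W$. Then $T_i'(0)w=0$. By (2.1), $x_j^-[f]w=\delta_{ij}f(0)\,x_i^-[1]w$, and similarly for $w^*$. So the matrix coefficients on the left of (6.2) are spanned by
$$\langle(i,\mathbf j),g|\ T_i'(0)D_\Psi(u)\ |(i,\mathbf i),f\rangle,\tag{6.3}$$
where the variables are $z_0,\dots,z_n$ and $f,g$ do not involve $z_0$.

The variable $z_0$ acts as zero. Hence $T_i'(0)$ multiplies $f$ by $\prod_{k\ge1,\,i_k=i}(-z_k)$, and $D_\Psi(u)$ multiplies it by $\Psi_i(u)\prod_{k\ge1}\Psi_{i_k}(u-z_k)$. In (2.2), the first product cancels the poles of $\Omega_{i_k}(z_k)$ for $k\ge1$.

If $\sigma(k)=0$ for some $k\ge1$, the integrand is then holomorphic in $|z_k|\le R_k$, so that term vanishes. If $\sigma(0)=0$, the $z_0$-integral equals $2Kd_i\prod_{k\ge1}\zeta_{i_ki}(z_k)$. Therefore (6.3) equals
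$$\pm2Kd_i\,\Psi_i(u)\,\langle\mathbf j,g|D_\Psi(u)|\mathbf i,f\rangle_{L(\Theta)}.$$
So the left side of (6.2) is $\operatorname{po}_b\Psi_i+o_b(\Theta,\Psi)$. The right side is $\operatorname{po}_b\Psi_i+o_b(\Psi,\Theta)$. They agree by Theorem B.

**Step 5: part 4.** By Step 4, every nonzero $m\in\mathcal M(W)$ has $m_{i,0}\ge1$. So the eigenvalue of $T_i'(0)$ on $W[m]$ is nonzero exactly when $m_{i,0}=1$. Passing to eigenvalues in part 3 gives $N\ge\nu'$, with equality if every $W[m]$ is one-dimensional. KR modules of $\mathfrak{sl}_n$ and $\mathfrak{so}_{2n+1}$ have this property [MY]. ∎

**Proof of the Corollary.** We use the known $q$-characters of KR modules of type A; see for example [MY]. The set $\mathcal M(W)$ is indexed by plane partitions in an $i\times(n-i)\times K$ box, and the cell $(x,y,w)$ contributes $A^{-1}_{i-x+y,\ x+y-2w}$. The exponent $m_{i,0}$ counts the cells $(x,x,x)$. So $m_{i,0}\le1$ exactly when $(1,1,1)$ is absent. Theorem A holds for all large $K$, so we may let $K\to\infty$. ∎

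## 7. Proof of Theorem D

Let $V=L_{\varpi_j}=L(\Psi)$. For integers $p,q$, let $\tau_i(q,p)$ be the common value of the two sides of (5.2) at $b=0$. Let $\mu_i(p)$ be the multiplicity of $-p$ as a root of $Q_{ij}$. By (2.6),
$$0\le\tau_i(q,p)\le\mu_i(p).$$

**Claim.** If $p-q\ge2r$, then $\tau_i(q,p)=\mu_i(p)$.

We use descending induction on the height $p+d_i$. There is nothing to prove if $\mu_i(p)=0$, and this covers all large $p$. So assume $\mu_i(p)>0$. Then $d_i-d_j\le-p<2\kappa$ by (1.1).

By (K1) and multiplicativity of $q$-characters,
$$\tau_i(q,p)+\tau_i(q+2d_i,p+2d_i)\ \ge\ \sum_{c\in C}\operatorname{po}_{-c}\Psi_i+\sum_{l,C'}\tau_l(\min C'-\beta_l,\ \max C'+\beta_l).\tag{7.1}$$
The first sum is $\delta_{ij}(\delta_{p,0}-\delta_{q,0})$. If $i=j$ then $q<p\le0$, so this sum equals $\delta_{ij}\delta_{p,0}$.

Each interval in the second sum has length at least $2r$. This is clear if $\beta_l=r$. Otherwise $\beta_l=d_i=1$ and the length is $p-q$. By (5.1) the induction hypothesis applies, and the right side of (7.1) equals
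$$\delta_{ij}\delta_{p,0}+\sum_{l\sim i}\ \sum_{0\le h<\beta_l/d_i}\mu_l(p-2hd_i+\beta_l).\tag{7.2}$$

To evaluate (7.2), compute the eigenvalue of $\xi_i(u)$ on the lowest weight vector of $V$ in two ways. By (2.4) and [GW, Proposition 3.5],
$$\Psi_i(u)\prod_{l\in I}\frac{Q_{lj}(u-B_{il})}{Q_{lj}(u+B_{il})}=\Big(\frac{u-2\kappa}{u-2\kappa+2d_i}\Big)^{\delta_{i^*j}},$$
where $\alpha_{i^*}=-w_0\alpha_i$. Apply $\operatorname{po}_{-c}$ and sum over $c\in p-2d_i\mathbb N$. Both sides telescope. The right side gives $0$, because $-p\ne2\kappa$. The left side gives (7.2) minus $\mu_i(p)+\mu_i(p+2d_i)$.

So the right side of (7.1) is $\mu_i(p)+\mu_i(p+2d_i)$. Since $\tau_i(q+2d_i,p+2d_i)\le\mu_i(p+2d_i)$, we get $\tau_i(q,p)\ge\mu_i(p)$. This proves the claim.

The roots of $Q_{ij}$ are integers. The claim and (2.6) therefore show that
$$T_i(u+2r)\,T_i(u)^{-1}\text{ has denominator }Q_{ij}(u)\text{ on }L_{\varpi_j}.\tag{7.3}$$

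**Part 1.** By Theorem B and (7.3), $Q_{ij}$ is also the denominator of $T_j(u+2d_j)T_j(u)^{-1}$ on $W_i(-2r,0)$. By Theorem C, that denominator is $d_{W_i(-2r,0),L_{\varpi_j}}(u+2d_j)$.

**Part 2.** Theorems B and C give $d_{ij}(u+2d_j)=d_{ji}(u+2d_i)$ for all $i,j$. If $d_i=r$, apply part 1.

For the short node $n$ of $\mathfrak{so}_{2n+1}$, Cramer's rule gives
$$\sum_s\tilde c_{nn}(s)\,t^s=\frac{[n]_{t^2}}{t^{2n-1}+t^{1-2n}},\qquad\text{so}\qquad Q_{nn}(u)=\prod_{h=0}^{n-1}(u-4h).$$
The eigenvalue $Q_{nn}(u+2)/Q_{nn}(u)$ of $T_n(u+2)T_n(u)^{-1}$ is thus in lowest terms. With (2.6) and Theorem C, this gives $d_{nn}(u+2)=Q_{nn}(u)$.

**Part 3.** Since $\tilde c_{ii}(d_i)=1$, the point $0$ is a simple root of $Q_{ii}$. So every nonzero $m\in\mathcal M(L_{\varpi_i})$ has $m_{i,0}=1$. Use (6.2) with $K=1$ and pass to eigenvalues. Since $T_i$ is a polynomial, we obtain
$$N\ge\max_{m\in\mathcal M(L_{\varpi_i})}\langle m,\Psi\rangle_b.$$
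When $d_i=r$, (5.2) and (7.3) show that this maximum is the multiplicity of $b$ in $Q_{ij}$. That multiplicity is $\nu$, and $N\le\nu$ by Theorem A. ∎
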